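\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eqdef}{\overset{def}{=}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Bilinear dispersive estimates via H\"older's inequality]{Bilinear dispersive estimates in dimension one via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernicot and Germain on the $L^q$ size of the wave generated by two free waves with $L^2$ data. Its six cases all follow from one application of H\"older's inequality. We also give a short proof of a sharp, corrected form of their estimate for localized data at a space-time resonance.
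\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{Linear and bilinear dispersive estimates}
A solution of the free Schr\"odinger equation on the line keeps its $L^2$ norm and, if its data are integrable, decays like $t^{-1/2}$ in $L^\infty$. In a quadratic equation, the first correction to the free flow is the wave forced by a product of two free waves. Bernicot and Germain \cite{BG} bounded this wave at large times in terms of the resonances of the interaction; they treated dimensions two and three in \cite{BG3}.

Our purpose is to simplify the proof of their main estimate, \cite[Theorem 3.1]{BG}. Here and below, references to \cite{BG} are to the arXiv version.

\subsection{The set up}
Fix smooth functions $a,b,c:\R\to\R$ and a symbol $m\in C_0^\infty(\R^2)$. Given $f$ and $g$, let $u$ solve
\begin{equation}\label{eq:u}
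i\partial_tu+a(D)u=T_m\big(e^{itb(D)}f,e^{itc(D)}g\big),\qquad u(0)=0,
\end{equation}
where $T_m$ is the bilinear Fourier multiplier with symbol $m$. We want to bound $\|u(t)\|_{L^q}$, $2\le q\le\infty$, for data in $L^2$ or in weighted $L^2$ spaces.

\subsection{Space-time resonances}
Set
$$
\phi(\xi,\eta)\eqdef b(\xi)+c(\eta)-a(\xi+\eta),\qquad
E_t(\lambda)\eqdef-i\int_0^te^{i\sigma\lambda}\,d\sigma=\frac{1-e^{it\lambda}}{\lambda}.
$$
Then $|E_t(\lambda)|\le2\min(t,|\lambda|^{-1})$, and Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
u(t,x)=\iint e^{ix(\xi+\eta)+ita(\xi+\eta)}E_t(\phi(\xi,\eta))\,m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta .
\end{equation}
With $L\eqdef\partial_\xi-\partial_\eta$, the time and space resonant sets of Germain, Masmoudi and Shatah (see \cite{G}) are
$$
\Gamma\eqdef\{\phi=0\}\qquad\mbox{and}\qquad\Delta\eqdef\{L\phi=0\}.
$$
Hypotheses on these sets will only be needed at points of $\Supp m$. Following \cite{BG2}, a point of a curve is called characteristic if the tangent there is parallel to one of the lines $\xi=0$, $\eta=0$, $\xi+\eta=0$.

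\subsection{Earlier work and the present approach}
The proof in \cite{BG} cuts the symbol in \eqref{eq:duhamel} dyadically according to the distance to $\Gamma$. Each piece is estimated for $q=2$ and $q=\infty$, and these bounds are interpolated and summed. Points and curves require different lemmas. For non-characteristic and for curved $\Gamma$, the decisive $L^\infty$ bounds are imported from \cite[Proposition 6.2]{BG2}.

We estimate the whole symbol at once, for every $q$ and every geometry, and need neither the dyadic decomposition nor the results of \cite{BG2}. After Hausdorff--Young and duality, we write the integrand as a product of three factors, as in the textbook proof of Young's convolution inequality. This leaves two one-dimensional integrals of powers of $\min(t,|\phi|^{-1})$, one in $\xi$ and one in $\eta$. Choosing the two powers so that they exceed their critical values by the same amount gives the stated rates with no extra logarithm.

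For $q=2$ this factorization reduces to the usual Cauchy--Schwarz bound, see Tao \cite[Lemma 3.9]{Tao} and \cite[Lemma A.1]{BG}. For $q=\infty$ it is Schur's test. Correia, Oliveira and Silva \cite{COS} use these two devices systematically to reduce multilinear $X^{s,b}$ estimates to sublevel set bounds for the phase.

For localized data, \cite[Theorem 4.5]{BG} is based on a time-dependent partition into three regions and on Coifman--Meyer theory. We instead apply van der Corput's lemma on the level curves of $\phi$. This reaches the same final decay rate with half the weight. We also show that some of the exponents stated there for small weights have to be corrected. The asymptotic expansions of \cite[Section 2]{BG} are not revisited.

\subsection{Organization of the article}
\begin{itemize}
\item \textit{Section~\ref{sec:nld}} contains the main theorem and its proof.
\item \textit{Section~\ref{sec:ld}} deals with weighted data and space-time resonances.
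\item \textit{Appendix~\ref{app:sub}} proves the one elementary lemma used in Section~\ref{sec:nld}.
\item \textit{Appendix~\ref{app:osc}} proves two lemmas needed only in Section~\ref{sec:ld}.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $t$, $x$, $f$ and $g$. Powers of $2\pi$ coming from the Fourier transform are omitted.
\item $T_m(f,g)(x)=\iint e^{ix(\xi+\eta)}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta$.
\item $\langle x\rangle=\sqrt{1+x^2}$ and $\|f\|_{L^{2,s}}=\|\langle x\rangle^sf\|_{L^2}=\|\widehat f\|_{H^s}$.
\item $\mathcal A$ is the Wiener algebra, with norm $\|h\|_{\mathcal A}=\|\widehat h\|_{L^1}$.
\item $q'$ is the conjugate exponent of $q$, and $1/\infty=0$. A hypothesis on a derivative of order $\infty$ is understood to be void.
\end{itemize}

\section{Non-localized data}\label{sec:nld}

\subsection{Main result}

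\begin{thm}[{\cite[Theorem 3.1]{BG}}]\label{thm:main}
For $2\le q\le\infty$ and $t>0$, the solution of \eqref{eq:u} obeys
$$
\|u(t)\|_{L^q}\lesssim\alpha(t)\|f\|_{L^2}\|g\|_{L^2},
$$
where $\alpha$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|p{6.3cm}|c|}
\hline
 & Hypothesis & $\alpha(t)$\\ \hline
(i) & None & $t$\\ \hline
(ii) & $\Gamma=\emptyset$ & $1$\\ \hline
(iii) & $\Gamma$ is one point, at which $\nabla\phi=0$ and $\operatorname{Hess}\phi$ is definite & $t^{\frac12+\frac1{2q}}$\\ \hline
(iv) & $\nabla\phi\ne0$ on $\Gamma$, and no point of $\Gamma$ is characteristic & $\begin{array}{cl}t^{\frac1q}&\mbox{if }q<\infty\\ \langle\log t\rangle&\mbox{if }q=\infty\end{array}$\\ \hline
(v) & $\nabla\phi\ne0$ on $\Gamma$, and the curvature of $\Gamma$ is nowhere zero & $t^{\frac14+\frac1{2q}}$\\ \hline
(vi) & $\nabla\phi\ne0$ on $\Gamma$ & $t^{\frac12}$\\ \hline
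\end{tabular}
\end{center}
\end{thm}

All the rows are instances of one local estimate.

\begin{prop}\label{prop:local}
Let $j,k\in\{1,2,\dots,\infty\}$. Suppose that $m$ is supported in a compact rectangle $Q=I\times J$ on which $\partial_\xi^j\phi$ and $\partial_\eta^k\phi$ have no zero. Then, for $2\le q\le\infty$ and $t\ge1$,
$$
\|u(t)\|_{L^q}\lesssim t^\beta\|f\|_{L^2}\|g\|_{L^2},\qquad
\beta\eqdef1-\frac1{2j}-\frac1k\Big(\frac12-\frac1q\Big),
$$
except that $t^\beta$ is replaced by $\langle\log t\rangle$ when $\beta=0$, that is, when $j=k=1$ and $q=\infty$. If $\phi$ has no zero on $Q$, then $t^\beta$ can be replaced by $1$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:local}: H\"older's inequality}
Normalize $F=|\widehat f|$ and $G=|\widehat g|$ in $L^2$, and set $K=\mathbf 1_Q\min(t,|\phi|^{-1})$. By the Hausdorff--Young inequality, duality and \eqref{eq:duhamel},
$$
\|u(t)\|_{L^q}\lesssim\|\widehat u(t)\|_{L^{q'}}\lesssim\sup_H\iint K(\xi,\eta)F(\xi)G(\eta)H(\xi+\eta)\,d\xi\,d\eta,
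$$
where $H\ge0$ and $\|H\|_{L^q}=1$. Define $p$ by $\frac12+\frac1p+\frac1q=1$, and let $r,\rho>0$ satisfy $\frac r2+\frac\rho p=1$. Then
$$
KFGH=\big(K^{r/2}G\big)\cdot\big(K^{\rho/p}F^{2/p}\big)\cdot\big(F^{2/q}H\big).
$$
Apply H\"older's inequality on $\R^2$ with exponents $2,p,q$. The last factor has norm $1$, so that
\begin{equation}\label{eq:holder}
\|u(t)\|_{L^q}\lesssim\Big(\sup_\eta\int K^r\,d\xi\Big)^{1/2}\Big(\sup_\xi\int K^\rho\,d\eta\Big)^{1/p}.
\end{equation}
Choose
$$
r=\frac1j+q'\beta,\qquad\rho=\frac1k+q'\beta .
$$
This is allowed: since $\frac12+\frac1p=\frac1{q'}$, we have $\frac r2+\frac\rho p=(1-\beta)+\beta=1$. By Lemma~\ref{lem:sub}, both suprema in \eqref{eq:holder} are $O(t^{q'\beta})$ if $\beta>0$, and $O(\langle\log t\rangle)$ if $\beta=0$. If $\phi$ has no zero on $Q$, both are $O(1)$. Their exponents in \eqref{eq:holder} add up to $1/q'$, and the proposition follows.\qed

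\subsection{Proof of Theorem~\ref{thm:main}: the six cases}
Inequality \eqref{eq:holder} holds for every $t>0$ and every rectangle containing $\Supp m$. Since $K\le t$, it gives (i), which implies the other cases for $t\le1$.

Let $t\ge1$. By a finite partition of unity, independent of $t$, we may assume that $m$ is supported in a small rectangle around a point $P$. It then suffices to check the hypotheses of Proposition~\ref{prop:local} at $P$. If $P\notin\Gamma$ we get the bound $1$, which proves (ii) and is acceptable in all cases. So let $P\in\Gamma$.

In case (iii), the diagonal entries of $\operatorname{Hess}\phi(P)$ are not zero. The choice $(j,k)=(2,2)$ gives $\beta=\frac12+\frac1{2q}$.

In the remaining cases we may assume that $\partial_\xi\phi(P)\ne0$, exchanging the two free waves if necessary.
\begin{itemize}
\item The choice $(j,k)=(1,\infty)$ gives $\beta=\frac12$, which is (vi).
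\item If $\partial_\eta\phi(P)\ne0$, as is always true in case (iv), the choice $(1,1)$ gives the bound in (iv). This bound also implies the one in (v).
\item If $\partial_\eta\phi(P)=0$, the curvature of $\Gamma$ at $P$ is $|\partial_\eta^2\phi/\partial_\xi\phi|(P)$. In case (v) we can therefore choose $(1,2)$, which gives $\beta=\frac14+\frac1{2q}$.\qed
\end{itemize}

\section{Localized data}\label{sec:ld}

\subsection{The role of space-time resonances}
We now assume that $\Gamma$ and $\Delta$ cross transversally, in the sense that
\begin{equation}\label{eq:trans}
\partial_\xi\phi\ne0\quad\mbox{and}\quad L^2\phi\ne0\qquad\mbox{on }\Gamma\cap\Delta .
\end{equation}
Since $L$ is tangent to $\Gamma$ at points of $\Gamma\cap\Delta$, this holds under the hypotheses of \cite[Theorem 4.5]{BG}. Set
$$
\kappa\eqdef\max\Big\{\frac1q-s,\ \frac1{2q}-\frac s2,\ \frac1{2q}-\frac14\Big\}.
$$

\begin{thm}\label{thm:loc}
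Suppose that $a''$, $b''$, $c''$ have no zero and that \eqref{eq:trans} holds. Then, for $2\le q\le\infty$, $s\ge0$, $\delta>0$ and $t\ge1$,
$$
\|u(t)\|_{L^q}\lesssim t^{\max\{\kappa,\frac12-2s\}+\delta}\|f\|_{L^{2,s}}\|g\|_{L^{2,s}}.
$$
If $\partial_\xi\phi\,\partial_\eta\phi\ne0$ on $\Gamma$, the exponent can be replaced by $\kappa+\delta$.
\end{thm}

\begin{rem}
For $s\ge\frac12$ the rate is $t^{\frac1{2q}-\frac14+\delta}$, which matches the lower bound of \cite[Section 2.5.2]{BG} up to $\delta$. In \cite[Theorem 4.5]{BG} this rate is reached at $s=1$, with $BMO$ in place of $L^\infty$. Thus Theorem~\ref{thm:loc} contains that result for $\frac12\le s\le1$. The range $s<\frac12$ is discussed in Section~\ref{sec:lower}.
\end{rem}

\begin{proof}
As before, we may assume that $m$ is supported near a point $P$. Let $n=2$ if $P\in\Gamma\cap\Delta$, and $n=1$ otherwise. We first show that, if $s>\frac12$ and $f,g$ have norm $1$ in $L^{2,s}$,
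\begin{equation}\label{eq:ends}
\|u(t)\|_{L^\infty}\lesssim t^{-\frac1{2n}}\langle\log t\rangle\qquad\mbox{and}\qquad\|u(t)\|_{L^2}\lesssim t^\delta .
\end{equation}
Note that $\widehat f$ and $\widehat g$ are then bounded in $\mathcal A\subset L^\infty$.

\step{Step 1: the case $P\notin\Gamma$.}
The $L^2$ bound follows from Theorem~\ref{thm:main}(ii). For fixed $\eta$, the integral in $\xi$ in \eqref{eq:duhamel} is a difference of two oscillatory integrals. Up to constants, their phases are $x\xi+ta(\xi+\eta)$ and $x\xi+tb(\xi)$, and their amplitude $\widehat f\,m/\phi$ is bounded in $\mathcal A$. Both are $O(t^{-1/2})$ by Lemma~\ref{lem:vdc}. Integrating in $\eta$ gives \eqref{eq:ends}.

\step{Step 2: the case $P\in\Gamma$.}
There are smooth coordinates $(\lambda,\tau)$ centered at $P$, and a smooth function $z$, such that
$$
\phi=\lambda,\qquad\zeta\eqdef\xi+\eta=z(\lambda)\pm\tau^n .
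$$
For $n=1$, this holds because $(\phi,\zeta)$ has Jacobian $L\phi\ne0$. For $n=2$, start from the coordinates $(\phi,\eta)$. In these coordinates, at $P$,
$$
\partial_\eta\zeta=\frac{L\phi}{\partial_\xi\phi}=0,\qquad\partial_\eta^2\zeta=-\frac{L^2\phi}{\partial_\xi\phi}\ne0,
$$
so the Morse lemma with parameter $\lambda$ provides $\tau$. Now \eqref{eq:duhamel} becomes
$$
u(t)=\int_{-1}^1E_t(\lambda)U_\lambda\,d\lambda,\qquad
U_\lambda(x)\eqdef\int e^{ix\zeta+ita(\zeta)}h_\lambda(\tau)\,d\tau .
$$
Here $h_\lambda$ is the product of $\widehat f(\xi(\lambda,\tau))\,\widehat g(\eta(\lambda,\tau))$ and a fixed smooth function supported near the origin. By Lemma~\ref{lem:comp}, $\|h_\lambda\|_{\mathcal A}\lesssim1$ uniformly in $\lambda$.

The derivative of order $2n$ in $\tau$ of $x\zeta+ta(\zeta)$ does not depend on $x$. At the origin it equals $ta''(z(0))$ if $n=1$, and $12\,ta''(z(0))$ if $n=2$. Its modulus is therefore $\gtrsim t$ on a fixed neighborhood of the origin, and Lemma~\ref{lem:vdc} gives $\|U_\lambda\|_{L^\infty}\lesssim t^{-1/(2n)}$. Since $\int_{-1}^1|E_t|\lesssim\langle\log t\rangle$, the first bound in \eqref{eq:ends} follows.

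Changing variables from $\tau$ to $\zeta$ shows that $\widehat{U_\lambda}$ is supported in a fixed interval and is $O(|\zeta-z(\lambda)|^{-1/2})$. Hence $\|\widehat u(t)\|_{L^p}\lesssim\langle\log t\rangle$ for $1\le p<2$. Also $\|\widehat u(t)\|_{L^\infty}\lesssim t$ by \eqref{eq:duhamel}. Thus $\|u(t)\|_{L^2}^2\lesssim t^{2-p}\langle\log t\rangle^p$, and taking $p$ close to $2$ gives the second bound.

\step{Step 3: interpolation.}
Call $\omega$ admissible at $(\frac1q,s)$ if, for every $\delta>0$,
$$
\|u(t)\|_{L^q}\lesssim t^{\omega+\delta}\|f\|_{L^{2,s}}\|g\|_{L^{2,s}}\qquad(t\ge1).
$$
By bilinear complex interpolation of weighted Lebesgue spaces \cite[Chapters 4 and 5]{BL}, the admissible triples $(\frac1q,s,\omega)$ form a convex set. As $\nabla\phi\ne0$ on $\Gamma$, Theorem~\ref{thm:main} shows that $\frac12$ is admissible whenever $s=0$. Interpolating this with \eqref{eq:ends} and letting $s\downarrow\frac12$, we find that $0$ is admissible at $(\frac12,\frac12)$, and $-\frac1{2n}$ at $(0,\frac12)$.

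Suppose that $P\notin\Gamma$ or that $\partial_\xi\phi\,\partial_\eta\phi\ne0$ at $P$. Then $0$ is admissible at $(0,0)$ by Proposition~\ref{prop:local}. Cut the square $[0,\frac12]^2$ along the diagonal $s=\frac1q$, and use the value $-\frac14$ at $(0,\frac12)$. Convexity gives $\frac1q-s$ on one triangle and $\frac1{2q}-\frac s2$ on the other.

Otherwise $P\notin\Delta$, because $\partial_\eta\phi=\partial_\xi\phi\ne0$ on $\Gamma\cap\Delta$. So $n=1$, and cutting along the other diagonal gives $\frac12-2s$ and $\frac1q-s$.

This proves the theorem for $s\le\frac12$. The case $s=\frac12$ implies the rest.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}
The exponent $\kappa$ cannot be lowered for $s\le\frac12$.

\begin{prop}\label{prop:lower}
Assume \eqref{eq:trans}, and that $m(P)\ne0$ for some $P\in\Gamma\cap\Delta$. If $\|u(t)\|_{L^q}\lesssim t^\omega\|f\|_{L^{2,s}}\|g\|_{L^{2,s}}$ for all data and all $t\ge1$, then
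$$
\omega\ge\max\Big\{\frac1q-s,\ \frac1{2q}-\frac s2\Big\}.
$$
\end{prop}

\begin{proof}
Translating frequencies, we may take $P=0$. Let $\chi\in C_0^\infty(\R)$ be even and nonnegative, with $\chi(0)=1$. Fix $\frac14<\nu<\frac12$, and set $\epsilon=t^{-\nu}$ and $\widehat f=\widehat g=\chi(\cdot/\epsilon)$, so that $\|f\|_{L^{2,s}}\lesssim\epsilon^{\frac12-s}$. Consider
$$
\Lambda\eqdef\int\widehat u(t,\zeta)\,e^{-it(a(0)+a'(0)\zeta)}\chi(\zeta/\epsilon^2)\,d\zeta .
$$
By Parseval and H\"older, $|\Lambda|\lesssim\epsilon^{2/q}\|u(t)\|_{L^q}\lesssim t^\omega\epsilon^{1+\frac2q-2s}$.

On the other hand, substituting $\xi=\epsilon X$, $\zeta=\epsilon^2Z$ and rescaling time,
$$
\Lambda=-i\epsilon\int_0^{t\epsilon^2}\iint e^{i\sigma\phi_\epsilon(X,Z)}A_\epsilon(X,Z)\,dX\,dZ\,d\sigma,
$$
where $\phi_\epsilon=\epsilon^{-2}\phi(\epsilon X,\epsilon^2Z-\epsilon X)$ and $A_\epsilon$ is supported in a fixed compact set. As $t\to\infty$, we have $t\epsilon^2\to\infty$ and $t\epsilon^4\to0$. Hence, locally uniformly with all derivatives,
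$$
\phi_\epsilon\to c_1Z+c_2X^2,\qquad A_\epsilon\to m(0)\chi(X)^2\chi(Z),
$$
with $c_1=\partial_\eta\phi(0)\ne0$ and $c_2=\frac12L^2\phi(0)$. Two integrations by parts in $Z$ bound the inner integral by $C\langle\sigma\rangle^{-2}$. By dominated convergence, $i\Lambda/(\epsilon\,m(0))$ has a limit. By Fourier inversion, the real part of this limit is
$$
\frac\pi{|c_1|}\int\chi(X)^2\chi(c_2X^2/c_1)\,dX>0.
$$
So $|\Lambda|\gtrsim\epsilon$ for large $t$, which forces $\omega\ge2\nu(\frac1q-s)$. Let $\nu$ tend to $\frac12$ and to $\frac14$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Take $a(\zeta)=\zeta^2-\zeta$ and $b(\xi)=c(\xi)=\xi^2$, with $m$ supported near $0$ and $m(0)\ne0$. Then $\phi=\xi+\eta-2\xi\eta$, and the hypotheses of \cite[Theorem 4.5]{BG} hold. For $q=2$ and $s=\frac14$, that theorem states the bound $t^\delta$, whereas Proposition~\ref{prop:lower} requires $\omega\ge\frac14$. The argument there uses an $L^2$ estimate for non-characteristic curves, but $\Gamma$ is characteristic at a space-time resonance. This does not affect Theorem~\ref{thm:main}.
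\item The term $\frac12-2s$ in Theorem~\ref{thm:loc} is needed in general. Take $a(\xi)=b(\xi)=c(\xi)=\xi^2$, and $m\ge0$ supported near $(0,1)$ with $m(0,1)>0$. For a small fixed $\epsilon_0$, let $\widehat f(\xi)=\chi(t\xi/\epsilon_0)$ and $\widehat g(\eta)=e^{-it\eta^2}\chi(\eta-1)$. The total phase in Duhamel's formula is $x(\xi+\eta)+t\xi^2+2(t-\sigma)\xi\eta$, which is $O(\epsilon_0)$ for $|x|\le\epsilon_0$. Thus $\|u(t)\|_{L^q}\gtrsim1$, while $\|f\|_{L^{2,s}}\|g\|_{L^{2,s}}\lesssim t^{2s-\frac12}$.
\end{enumerate}
\end{rem}

\appendix

\section{A sublevel set estimate}\label{app:sub}

The following is an integrated form of the classical sublevel set bound (see for instance \cite{CCW}).

\begin{lem}\label{lem:sub}
Let $j\in\{1,2,\dots,\infty\}$, and let $h$ be a smooth real function on a bounded interval $I$, with $|h^{(j)}|\ge c_0>0$. For $t\ge1$,
$$
\int_I\min(t,|h|^{-1})^r\lesssim
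\begin{cases}t^{r-1/j}&\mbox{if }r>1/j,\\ \langle\log t\rangle&\mbox{if }r=1/j>0,\end{cases}
$$
with a constant depending only on $j$, $r$, $c_0$ and $|I|$.
\end{lem}

\begin{proof}
We claim that $|\{|h|<\epsilon\}|\lesssim\epsilon^{1/j}$. This is trivial for $j=\infty$, and follows from the mean value theorem for $j=1$. For the other $j$, the set where $|h^{(j-1)}|<\epsilon^{1/j}$ is an interval of length $O(\epsilon^{1/j})$. On each of the at most two remaining intervals, the claim follows by induction, applied to $\epsilon^{-1/j}h$ at height $\epsilon^{1-1/j}$. The integral in the statement is then
$$
r\int_0^ty^{r-1}\big|\{|h|<1/y\}\big|\,dy\lesssim1+\int_1^ty^{r-1-1/j}\,dy,
$$
which gives the result.
\end{proof}

\section{Oscillatory integrals with rough amplitudes}\label{app:osc}

The first lemma is a known variant of van der Corput's lemma, see Egorova, Kopylova and Teschl \cite[Lemma 5.1]{EKT}.

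\begin{lem}\label{lem:vdc}
Let $\psi$ be smooth and real, with $|\psi^{(k)}|\ge N>0$ on a bounded interval $I$ for some integer $k\ge2$. Then $|\int_Ie^{i\psi}h|\le C_kN^{-1/k}\|h\|_{\mathcal A}$.
\end{lem}

\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein} states that $|\int_Ie^{i\psi}|\le C_kN^{-1/k}$. Apply it to $\psi(\tau)+y\tau$ and integrate against $\widehat h(y)\,dy$.
\end{proof}

The second lemma is immediate when $\gamma'$ has no zero, since $H^s\subset\mathcal A$ and $H^s$ is locally invariant under diffeomorphisms. The general case is only needed at points of $\Gamma$ where $\partial_\xi\phi\,\partial_\eta\phi=0$. Bounds of this type, obtained by interpolation, go back to Bourdaud and Sickel \cite{BS,Bo}.

\begin{lem}\label{lem:comp}
Let $\gamma$ be a smooth real function on a compact interval $I$, and let $\chi$ be smooth and supported in the interior of $I$. For $s>\frac12$,
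$$
\|\chi\cdot(F\circ\gamma)\|_{\mathcal A}\lesssim\|F\|_{H^s},
$$
uniformly for $\gamma$ in a bounded subset of $C^\infty(I)$.
\end{lem}

\begin{proof}
Fix an integer $k\ge2$. If $\gamma$ takes the same value at $k+1$ points spanning an interval $J$, then each of $\gamma',\dots,\gamma^{(k)}$ has a zero in $J$ by Rolle's theorem. Hence $|\gamma'|\le\|\gamma^{(k+1)}\|_{L^\infty}|J|^k$ on $J$. Any finite set of solutions of $\gamma(\tau)=y$ splits into consecutive blocks of $k+1$ points, with at most $k$ points left over. The blocks span disjoint intervals, so
$$
\sum_{\gamma(\tau)=y}|\gamma'(\tau)|^{1/k}\lesssim1\qquad\mbox{uniformly in }y.
$$
With $p=1+\frac1k$, the change of variables formula gives
$$
\int_I|(F\circ\gamma)'|^p\,d\tau=\int|F'(y)|^p\sum_{\gamma(\tau)=y}|\gamma'(\tau)|^{1/k}\,dy\lesssim\|F'\|_{L^p}^p .
$$
Write $H^{\sigma,p}$ for the Bessel potential spaces on $\R$. Since $H^{1,p}=W^{1,p}\subset L^\infty$, the map $S:F\mapsto\chi\cdot(F\circ\gamma)$ is bounded on $H^{1,p}$. With $r=2k+2$, it also maps $H^{2/r,r}\subset L^\infty$ into $L^r$.

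Under complex interpolation of the spaces $H^{\sigma,p}$, $1<p<\infty$, the indices $\sigma$ and $1/p$ vary linearly \cite[Theorem 6.4.5]{BL}. For $\theta=\frac k{2k-1}$ we have $\frac\theta p+\frac{1-\theta}r=\frac12$, and therefore
$$
S:H^{\theta+2(1-\theta)/r}\longrightarrow H^\theta .
$$
As $\theta>\frac12$, the target embeds in $\mathcal A$. The index of the source tends to $\frac12$ as $k\to\infty$, so it is less than $s$ for large $k$.
\end{proof}

\end{document}
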